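\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{stability}{Stability theorem}
\newcommand{\nn}{\mathbf n}
\newcommand{\mb}{\bar{\mathbf m}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A QUASI-LINEAR-TIME ALGORITHM FOR GRAVITATIONAL WAVE SOURCE-MODELLING IN KERR SPACE-TIME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf ABSTRACT}\newline
We give an algorithm for the gravitational waves emitted by a point mass on a prescribed worldline around a spinning black hole. The worldline may be eccentric, inclined and non-geodesic, and it may plunge through the horizon. We prove that an azimuthal mode of the Teukolsky waveform of duration $T$ can be computed at null infinity, with error $\eps$, in $T\,\mathrm{polylog}(T/\eps)$ operations, all precomputation included. A second-order grid code nominally needs $T\eps^{-3/2}$ operations, and direct frequency-domain quadrature needs $T^2$. Our results are proved operation counts. We report no timings.
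\vspace{2ex}

\noindent{\bf KEY WORDS}\newline
Teukolsky equation, EMRI, fast algorithm, error bound, parallel computing

\section{Introduction}

Waveforms from extreme mass-ratio inspirals (EMRIs) are modelled by solving the Teukolsky equation with a point-particle source. Khanna and McKennon [1] found that a second-order finite-difference solver spent 99\% of its time on that source, and gained a factor of fifty by moving it to a GPU. Later grid codes added more parallelism [2], compactified slices and higher-order stencils [3]. Their cost still grows as a power of the inverse error, and a particle that crosses grid cells needs special treatment [4]. Spectral time-domain methods avoid smearing the particle, but the gravitational case on generic Kerr orbits has remained a goal [5]. Frequency-domain methods are very efficient for periodic and adiabatic motion [6]. They have recently been applied to generic plunges [7] and used to build time-domain Green functions [8].

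Here we lower the order of growth of the cost. In outgoing coordinates the Green function is analytic in the source radius down to the horizon, so one short Chebyshev expansion covers inspiral and plunge together. The expansion separates the black hole's response from the worldline, and fast Fourier transforms (FFTs) then treat all frequencies at once. To our knowledge this is the first method for this problem with a proved cost that is linear in the duration up to logarithms and polylogarithmic in the accuracy.

Several ingredients are established. The Green function formula is standard [9, 10]. We also use Laplace inversion by a damped Fourier series [11] and the nonuniform FFT [12]. Chebyshev separation of an oscillatory kernel followed by FFTs appears in [13], and precomputed black hole kernels appear in [14]. Our one deep input is the boundedness theorem for the Teukolsky equation [15, 16]. What we add is the algorithm and a complete error and cost analysis that holds for long times and through the plunge.

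Section 2 states the problem and outlines the method. Section 3 proves the estimates on the black hole's response, and Section 4 describes the implementation. The main theorem, its proof and a comparison with earlier methods are in Section 5. Section 6 lists the limitations.

\section{EMRI Teukolsky Problem}

\subsection{Teukolsky Equation}

We set the black hole mass to $1$ and fix a spin $|a|<1$ and an azimuthal number $m$. Write
\[
\Delta=r^2-2r+a^2=(r-r_+)(r-r_-),\quad d=r_+-r_-,\quad
\zeta=r-ia\cos\theta,\quad \Sigma=|\zeta|^2 .
\]
From Boyer--Lindquist coordinates define $u=t-r_*$, $v=t+r_*$ and $\phi_\pm=\phi\pm\int a\,dr/\Delta$, where $dr_*=(r^2+a^2)\,dr/\Delta$. The field is $\Psi=\zeta^4\psi_4$ in the Kinnersley tetrad. For $\omega=\xi+i\eta$ with $0<\eta\le1$, put
\[
\hat f(r,\theta)=\frac1{2\pi}\iint e^{i\omega u-im\phi_-}f\,du\,d\phi_- .
\]
The Teukolsky equation [9] with source $S$ becomes
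\begin{equation}\label{teuk}
\mathcal P\hat\Psi\equiv\Delta\hat\Psi''+(2iK-\Delta')\hat\Psi'-(\Lambda+6i\omega r)\hat\Psi=\hat S,
\qquad K=(r^2+a^2)\omega-am .
\end{equation}
Primes denote $r$-derivatives. The angular operator is
\[
\Lambda(\omega)=\Lambda_0+a^2\omega^2\sin^2\theta-4a\omega\cos\theta-2am\omega,
\qquad \Lambda_0Y_\ell=(\ell-1)(\ell+2)Y_\ell .
\]
It acts on $H=L^2(\sin\theta\,d\theta)$, whose norm we write $\|\cdot\|$. The $Y_\ell$, $\ell\ge\max(2,|m|)$, are the real orthonormal polar parts of the spherical harmonics of spin weight $-2$. In this basis $\Lambda$ is pentadiagonal and equals its transpose.

The {\it waveform} is the $H$-valued function
\[
\Phi(u)=\lim_{r\to\infty}\frac{1}{2\pi r^3}\int e^{-im\phi_-}\Psi\,d\phi_- ,
\qquad\text{with transform}\qquad Z(\omega)=\int e^{i\omega u}\Phi(u)\,du ,
\]
where $\Psi$ is the retarded solution. It is the field evolved in [1], taken at null infinity, and it contains all multipoles $\ell$.

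We also use the {\it regular frame}: coordinates $(v,r,\theta,\phi_+)$, unknown $\Delta^{-2}\Psi$ and source $\Delta^{-2}S$. There the Teukolsky operator is a wave operator with analytic coefficients on $r>r_-$. Near the axis one uses smooth charts on the sphere and removes a phase $e^{\pm2i\phi_+}$.

\subsection{Source Term}

Fix $R\ge4$, $B\ge1$ and $\sigma>1$. A function is {\it Gevrey} with constant $B$ if its $k$th derivative is bounded by $B^{k+1}k!^\sigma$ for all $k\ge0$. Let $z(\tau)$, $0\le\tau\le\tau_1\le T$, be a future-directed timelike curve parametrized by proper time, with $v(0)=0$ and velocity $V=\dot z$. Let $w(\tau)$ be a window that switches the source on and off. We call $(z,w)$ {\it admissible} if:
\begin{itemize}
\item[(i)] $1\le r\le R-1$ and $r(0)\ge r_++1/B$, and at each $\tau$ either $r\ge r_++1/B$ or $\dot r\le-1/B$;
\item[(ii)] $\dot v$, $r$, $w$ and the unit vector with angles $(\theta,\phi_+)$ are Gevrey in $\tau$ with constant $B$;
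\item[(iii)] $w$ vanishes to infinite order at both ends.
\end{itemize}
Condition (i) allows a plunge, after which $w$ can be switched off inside the horizon. Condition (ii) allows uniformly analytic worldlines, for every $\sigma>1$, as well as worldlines smoothly glued from analytic pieces. No equation of motion is assumed. Below, $C$ and $c$ are positive constants that may change from line to line and depend only on $a,m,R,B,\sigma$.

The stress-energy of a unit mass is $\Theta^{\mu\nu}=\int wV^\mu V^\nu\delta^4(x-z)(\Sigma\sin\theta)^{-1}d\tau$. Teukolsky's source [9, 10] is
\begin{align*}
\hat S=8\pi\zeta^{-3}\Big\{&\tfrac12\mathcal L_{-1}\zeta^4\mathcal L_0\,\zeta^2\bar\zeta\,\hat\Theta_{\nn\nn}
+\tfrac14\Delta^2\mathcal J\zeta^4\mathcal J\,\zeta^2\bar\zeta^{-1}\hat\Theta_{\mb\mb}\\
&+\tfrac{\Delta^2}{2\sqrt2}\big[\mathcal J\zeta^4\bar\zeta^{-2}\mathcal L_{-1}+\mathcal L_{-1}\zeta^4\bar\zeta^{-2}\mathcal J\big]\Sigma^2\Delta^{-1}\hat\Theta_{\nn\mb}\Big\}.
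\end{align*}
Here $\nn,\mb$ are tetrad legs, $\mathcal J=\partial_r+2iK/\Delta$ and $\mathcal L_s=\partial_\theta+m\csc\theta-a\omega\sin\theta+s\cot\theta$. Operators act on everything to their right. The transposes of $\mathcal J$ and $\mathcal L_{1-s}$ are $-J$ and $-D_s$, where
\[
J=\partial_r-2iK/\Delta,\qquad D_s=\partial_\theta-m\csc\theta+a\omega\sin\theta+s\cot\theta .
\]
Two integrations by parts therefore give
\begin{equation}\label{pair}
\iint g\,\hat S\,dr\sin\theta\,d\theta=\int w\,e^{i\omega u-im\phi_-}(\mathcal Sg)(z(\tau))\,d\tau ,
\end{equation}
\begin{align}\label{src}
\mathcal S={}&2\zeta V_\nn^2\,D_1\zeta^4D_2\zeta^{-3}
+\zeta\bar\zeta^{-2}V_{\mb}^2\,J\zeta^4J\zeta^{-3}\Delta^2\nonumber\\
&+\sqrt2\,\Sigma\Delta^{-1}V_\nn V_{\mb}\big[J\zeta^4\bar\zeta^{-2}D_2+D_2\zeta^4\bar\zeta^{-2}J\big]\zeta^{-3}\Delta^2 .
\end{align}
We need three properties of (\ref{src}). First, $\mathcal S=\mathcal S_0+\omega\mathcal S_1+\omega^2\mathcal S_2$ with $\mathcal S_\alpha$ independent of $\omega$. Second, all negative powers of $\Delta$ cancel, and $\partial_r^2$ carries a factor $\Delta^2$. Third, the angular derivatives are the spin ladder operators, so they are regular on the axis. Consequently
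\begin{equation}\label{srcbound}
|\mathcal S(hY_\ell)|\le C(\ell+|\omega|)^C\big(|h|+|h'|+|\Delta h''|\big)\qquad\text{for } h=h(r).
\end{equation}

\subsection{Numerical Method}

We shall show that $Z(\omega)$ is given by (\ref{pair}) with $g$ a Green function, and that this Green function is well approximated by a short sum of products $q_n(r)Y_\ell(\theta)$. The $q_n$ are Chebyshev polynomials, and the coefficients depend on $\omega$ but not on the worldline. The worldline then enters only through the integrals (\ref{pair}) with $g=q_nY_\ell$. These are Fourier transforms of a few time series. The particle is never placed on a grid, and no time-stepping is done.

\section{Response of the Black Hole}

\subsection{Boundedness}

We use the following result. It follows from the energy estimates of Shlapentokh-Rothman and Teixeira da Costa [15] and the pointwise estimates that Ma and Zhang [16] derive from such energy estimates. These works prove decay, which we do not need.

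\begin{stability}
Let $|a|<1$. Let $\Psi$ solve the homogeneous Teukolsky equation of spin weight $-2$, with Cauchy data that are smooth in the regular frame and vanish for large $r$. Then $r\Delta^{-2}|\Psi|$ is bounded in the future of the data, throughout the exterior $r>r_+$.
\end{stability}

Write $\Psi[f]$ and $Z[f]$ for the responses to a smooth source $f$. Norms and supports of $f$ refer to the regular frame.

\begin{lemma}\label{bounded}
For $f$ supported in a fixed compact set there is an integer $n_0$ such that
\[
|\Psi[f]|\le C\Delta^2r^{-1}\|f\|_{C^{n_0}},\qquad \|Z[f]\|\le C\eta^{-1}\|f\|_{C^{n_0}} .
\]
\end{lemma}
\begin{proof}
After the source has stopped, the stability theorem applies. So the continuous functionals $f\mapsto r\Delta^{-2}\Psi[f](x)$, indexed by exterior points $x$, are bounded for each $f$. The Banach--Steinhaus theorem gives the first bound. By causality $\Psi[f]=0$ for $u<-C$, and integration in $u$ gives the second.
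\end{proof}

Thus $f\mapsto Z[f]$ is an $H$-valued distribution $\chi_\omega$. It solves the transposed homogeneous equation, because a compactly supported field does not radiate. Time translation gives $\partial_v\chi_\omega=i\omega\chi_\omega$.

\subsection{High Frequencies}

The waveform of the point particle is defined as the limit of the waveforms of smeared sources. The next lemma shows that the limit exists and that few frequencies matter. Its mechanism is that a wave can be restricted to a timelike curve, which is familiar in quantum field theory from Borchers [17].

\begin{lemma}\label{decay}
For every admissible source and $0<\eta\le1$,
\[
\|Z(\omega)\|\le CT\eta^{-1}\exp(-c|\omega|^{1/\sigma}).
\]
The waveform is continuous, vanishes for $u<-C$, and satisfies $\|\Phi(u)\|\le CT(1+|u|)$.
\end{lemma}
\begin{proof}
{\it Step 1: a uniform splitting.} Take a point $x_0$ with $v=0$ and $1\le r\le R$, and a small coordinate ball about it in the regular frame. Let $\mathcal X$ be the Banach space of scalar distributions on the ball that solve the transposed homogeneous equation, with the norm dual to $C^{n_0}$. This space does not depend on $\omega$.

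Admissible velocities are unit timelike vectors with bounded components. Hence, near $x_0$, they lie with a fixed margin in an open convex cone $\Gamma$ that is strictly inside the future light cone.

The analytic wave front set of any $\chi\in\mathcal X$ consists of null covectors [18, Theorem 8.6.1]. Near $x_0$ these lie in the duals of $\pm\Gamma'$, for a slightly larger cone $\Gamma'$. Such a distribution is locally a sum of two boundary values of tempered holomorphic functions [18, Corollary 8.4.13 and Theorem 8.4.15]. That is, for some integer $n$ we have $\chi=\chi_++\chi_-$ on $|x-x_0|<1/n$, where $\chi_\pm$ is holomorphic for $\operatorname{Im}x\in\pm\Gamma$, $|\operatorname{Im}x|<1/n$, and is bounded there by $n|\operatorname{Im}x|^{-n}$.

For fixed $n$ the set of such $\chi$ is convex, symmetric and, by Montel's theorem, closed. By Baire's theorem one of these sets contains a ball about $0$. So one $n$ serves for all $\chi$, with
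\[
|\chi_\pm(x)|\le C\|\chi\|_{\mathcal X}\,|\operatorname{Im}x|^{-n}.
\]

{\it Step 2: localization.} Cut $w$ into $O(T)$ pieces with a Gevrey partition of unity. Each piece can be taken to lie well inside a $v$-translate of one of finitely many neighbourhoods from Step 1. Since $v-r$ is a time function, $v\ge-C$ on the worldline. Lemma \ref{bounded} then bounds the $\mathcal X$-norm of every unit component $\chi$ of $\chi_\omega$ by $C\eta^{-1}$ on each translate.

Each piece contributes terms $\int\varphi(\tau)(\partial^\beta\chi)(z(\tau))\,d\tau$ with $|\beta|\le2$ and $\varphi$ uniformly Gevrey. Substitute $\chi=(i\omega)^{-k}\partial_v^k(\chi_++\chi_-)$ and put $g=\partial_v^k\partial^\beta\chi_+$. The term with $\chi_-$ is treated in the same way. On a slightly smaller cone, Cauchy's estimate gives
\[
|g|+|\nabla g|\le C^{k+1}k!\,\eta^{-1}|\operatorname{Im}x|^{-j},\qquad j=k+n+3 .
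\]

{\it Step 3: deformation.} Define $\varphi_j(\tau,y)=\sum_{l\le j}\varphi^{(l)}(\tau)(iy)^l/l!$, and define $z_j$ likewise. Take $0<y\le\delta=cj^{1-\sigma}$. The Gevrey bounds give $|\varphi_j|\le C$ and $z_j=z+iy\dot z+O(y^2)$. So $\operatorname{Im}z_j$ lies in the smaller cone and has size at least $cy$. Moreover
\[
|(\partial_y-i\partial_\tau)\varphi_j|=|\varphi^{(j+1)}|\,y^j/j!\le C^j(y/\delta)^j ,
\]
and the same bound holds for $z_j$. Let $I(y)=\int\varphi_j\,g(z_j)\,d\tau$. Then $I'(y)=\int(\partial_y-i\partial_\tau)[\varphi_j\,g(z_j)]\,d\tau$, and the powers of $y$ cancel because $g$ is holomorphic. Both $|I(\delta)|$ and $|I'(y)|$ are therefore at most $C^{k+1}k!\,\eta^{-1}\delta^{-j}$. Hence
\[
|I(0+)|\le C^{k+1}k!^\sigma\eta^{-1}.
\]

These estimates are unchanged if the argument of $g$ is shifted by a small real vector, or by $i$ times a small vector along a fixed ray inside $\Gamma$. They also survive one more derivative in the real shift. Letting the imaginary shift tend to zero and averaging over real shifts, we obtain the bound for smeared sources, uniformly in the width, together with convergence as the width tends to zero.

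Summing over the pieces gives $\|Z\|\le CT\eta^{-1}(C/|\omega|)^kk!^\sigma$ for every $k\ge0$. Choose $k=\lfloor c|\omega|^{1/\sigma}\rfloor$. Fourier inversion then gives locally uniform convergence of the smeared waveforms, and $\|\Phi(u)\|\le CT\eta^{-1}e^{\eta u}$. Take $\eta=1/(1+|u|)$. The vanishing for $u<-C$ is causality.
\end{proof}

\subsection{Angular Blocks}

In the rest of Section 3 we assume $\eta(1+|\omega|)\le b$ for a fixed $b$, on which constants may depend. At complex frequencies spheroidal eigenvalues can collide [8], so we work with blocks of eigenvalues. Write $\Lambda=A+E$, where $A=\Lambda(\xi)$ is self-adjoint and $\|E\|\le C$. Take $N\ge C(1+|\omega|)$ with $C$ large, and put $\nu_k=2^kN$.

\begin{lemma}\label{blocks}
There are uniformly bounded, symmetric, finite-rank projectors $\Pi_k$, $k\ge0$, that commute with $\Lambda$ and sum strongly to the identity. On $H_k=\Pi_kH$,
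\[
\|\Lambda g\|\le C\nu_k^2\|g\|,\qquad\text{and, if }k\ge1,\qquad\langle Ag,g\rangle\ge\tfrac18\nu_k^2\|g\|^2 .
\]
If $P_\ell$ is the orthogonal projector onto multipoles $\ge\ell$, then $\|P_\ell\Pi_k\|=\|\Pi_kP_\ell\|\le 2^{C\nu_k-\ell}$.
\end{lemma}
\begin{proof}
We have $\|A-\Lambda_0\|\le C(1+|\omega|)^2$. By the min-max principle $A$ has at most $2\nu_k$ eigenvalues in $[\nu_k^2,2\nu_k^2]$. So some $x_k$ in this interval is at distance at least $\nu_k/8$ from the spectrum of $A$.

Let $Q_k$ and $Q_k^0$ be the spectral projectors of $\Lambda$ and $A$ for $\operatorname{Re}\lambda<x_k$. Integrating $(\lambda-\Lambda)^{-1}E(\lambda-A)^{-1}$ along $\operatorname{Re}\lambda=x_k$ gives $\|Q_k-Q_k^0\|\le C/\nu_k$. Set $\Pi_0=Q_0$ and $\Pi_k=Q_k-Q_{k-1}$.

For $g\in H_k$ we have $\Lambda g=Q_k\Lambda g$, so $\|\Lambda g\|\le2\|Q_k^0\Lambda g\|\le C\nu_k^2\|g\|$. If $k\ge1$ then $Q_{k-1}g=0$, so $\|Q_{k-1}^0g\|\le C\|g\|/\nu_k$. Since $x_{k-1}\ge\nu_k^2/4$ and $A\ge-C(1+|\omega|)^2$, the lower bound follows.

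Let $t_\ell$ be the norm of $P_\ell$ on $H_k$. Pentadiagonality gives
\[
\Lambda_0P_\ell g=P_\ell\Lambda g-P_\ell(\Lambda-\Lambda_0)P_{\ell-2}\,g .
\]
As $\Lambda g\in H_k$, this yields $\ell^2t_\ell\le C\nu_k^2(t_\ell+t_{\ell-2})$. Thus $t_\ell\le t_{\ell-2}/4$ for $\ell\ge C\nu_k$. The bound on $\Pi_kP_\ell$ follows by transposition.
\end{proof}

\subsection{Radial Green Function}

The transpose of (\ref{teuk}) is
\begin{equation}\label{adj}
\Delta g''+(3\Delta'-2iK)g'=(\Lambda-4+10i\omega r)g .
\end{equation}
Its exponents at $r_+$ are $0$ and $1-\gamma$, where $\gamma=3-2iK(r_+)/d$ has real part greater than $3$. Let $F_k(r)$ be the matrix solution on $H_k$ that is analytic at $r_+$ and has $F_k(r_+)=1$. Fix an ellipse $\mathcal E$ with foci $r_+$ and $R$ that leaves $r_-$ outside.

\begin{lemma}\label{radial}
Let $g=F_kg_0$ and $\nu=\nu_k$. Then:
\begin{itemize}
\item[(a)] $\|g'(r)\|+\|\Delta g''(r)\|\le C\nu^3\sup_{[r_+,r]}\|g\|$ for $r_+\le r\le R+1$;
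\item[(b)] $\|F_k\|\le e^{C\nu}$ inside $\mathcal E$;
\item[(c)] if $k\ge1$, then $\sup_{[r_+,R]}\|g\|\le C\nu e^{-c\nu}\sup_{[r_+,R+1]}\|g\|$.
\end{itemize}
\end{lemma}
\begin{proof}
With $\varpi=\Delta^3\exp(-2i\int K\,dr/\Delta)$, equation (\ref{adj}) reads
\begin{equation}\label{volt}
g'(r)=\int_{r_+}^r\frac{\varpi(s)}{\varpi(r)\Delta(s)}\,(\Lambda-4+10i\omega s)\,g(s)\,ds .
\end{equation}

(a) On the real axis $|\varpi|/\Delta^3$ increases, since $\operatorname{Im}K>0$. So (\ref{volt}) gives $\|g'\|\le C\nu^2\sup\|g\|$. Equation (\ref{adj}) then bounds $\Delta g''$.

(b) Inside $\mathcal E$, $\varpi$ is $(r-r_+)^\gamma$ times a function whose logarithmic derivative is $O(\nu)$. Parametrize a segment from $r_+$ by $x\in[0,1]$ and put $y(x)=e^{-C\nu x}\|F_k\|$. Integrating (\ref{volt}) gives
\[
y(x)\le1+C\nu^2\int_0^x\frac{dx_1}{x_1}\int_0^{x_1}y(x_2)\,dx_2 .
\]
Iteration yields $y\le\sum_l(C\nu^2)^l/l!^2\le e^{C\nu}$.

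(c) Put $f=(r^2+a^2)^{5/2}g$. This removes the large term $10i\omega r$:
\[
\Delta f''+\Big(3\Delta'-\frac{10r\Delta}{r^2+a^2}-2iK\Big)f'=(A+\beta(r))f,\qquad\|\beta\|\le C .
\]
Consequently
\[
\big(\langle Af,f\rangle-\Delta\|f'\|^2\big)'
=\Big(5\Delta'-\frac{20r\Delta}{r^2+a^2}+4\operatorname{Im}K\Big)\|f'\|^2-2\operatorname{Re}\langle\beta f,f'\rangle .
\]
On a short interval $[r_+,r_1]$ the right side is at least $3d\|f'\|^2-C\|f\|^2$. Integrate over this interval and use $0\le\langle Af,f\rangle\le C\nu^2\|f\|^2$ to get
\[
3d\int\|f'\|^2\le C\nu^2\|f(r_1)\|^2+C(r_1-r_+)\sup\|f\|^2 .
\]
Also $\sup\|f\|^2\le2\|f(r_1)\|^2+2(r_1-r_+)\int\|f'\|^2$. If $r_1-r_+$ is a small enough constant, these two inequalities give
\begin{equation}\label{near}
\sup_{[r_+,r_1]}\|g\|\le C\nu\|g(r_1)\| .
\end{equation}
Now let $r_0=(r_++r_1)/2$ and $y=\|g\|^2$. On $[r_0,R+1]$, equation (\ref{adj}) and Lemma \ref{blocks} give
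\[
y''\ge2\|g'\|^2-C(1+|\omega|)\big(\|g\|\|g'\|+y\big)+c\nu^2y\ge c^2\nu^2y ,
\]
because $\nu\ge C(1+|\omega|)$ with $C$ large. By the maximum principle,
\[
y(r)\le\big(e^{-c\nu(r-r_0)}+e^{-c\nu(R+1-r)}\big)\sup y .
\]
This proves (c) on $[r_1,R]$, and (\ref{near}) extends it to the horizon.
\end{proof}

Let $U_k$ be the matrix solution of $\mathcal PU_k=0$ on $H_k$ with $r^{-3}U_k\to1$ at infinity. It is the recessive solution in the sector $\operatorname{Im}(\omega r)>0$, and solutions independent of it grow exponentially there [19, Chapter 7]. Define
\begin{equation}\label{wronsk}
W_k=\Delta(F_kU_k'-F_k'U_k)+(2iK-2\Delta')F_kU_k .
\end{equation}
This matrix is independent of $r$. All these matrices are functions of $\Lambda$, so they commute.

\begin{lemma}\label{green}
The matrix $W_k$ is invertible. The operator $G_k(r)=W_k^{-1}F_k(r)\Pi_k$ satisfies
\begin{equation}\label{gbound}
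\sup_{[r_+,R+1]}\|G_k\|\le C\eta^{-1}\nu_k^C .
\end{equation}
For every admissible source,
\begin{equation}\label{rep}
Z(\omega)=\int w\,e^{i\omega u-im\phi_-}\,\mathcal S\Big(\sum_{k,\ell}Y_\ell(\theta)\,G_k(r)Y_\ell\Big)d\tau ,
\end{equation}
where the integral runs over the part of the worldline outside the horizon. In (\ref{rep}), $Y_\ell(\theta)$ is a function of the particle's angle and $G_k(r)Y_\ell$ is a vector in $H$.
\end{lemma}
\begin{proof}
Let $f$ be smooth and compactly supported, and put $\psi=\Pi_k\hat\Psi[f]$. By Lemma \ref{bounded}, $\psi=O(\Delta^2/r)$. Beyond the support of $f$ it follows that $\psi=U_k\Pi_kZ[f]$.

Replace $U_k$ by $\psi$ in (\ref{wronsk}). The resulting expression has derivative $F_k\Pi_k\hat f$, so it has a limit at $r_+$. That limit is zero, since otherwise $\Delta\psi'$ would have a nonzero limit and $\psi$ would be unbounded. Hence
\begin{equation}\label{lag}
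W_k\Pi_kZ[f]=\int_{r_+}^\infty F_k\Pi_k\hat f\,dr .
\end{equation}

Choose $f=\rho(v)\beta(r)e(\theta)e^{-i\omega u+im\phi_-}$, where $e\in H_k$ and $\rho,\beta$ are nonnegative bumps of integral one, with $\rho$ fixed. Then $\hat f=\beta e$. If $\beta$ is concentrated near $r_+$, the matrix $\int\beta F_k\,dr$ is invertible. So $W_k$ is onto, and hence invertible.

Let $M$ be the maximum of $\|G_k(r)e\|$ over $r\in[r_+,R+1]$ and unit $e\in H_k$, and fix a maximizing pair. By Lemma \ref{radial}(a), $G_ke$ changes by at most $M/2$ within distance $c\nu_k^{-3}$ of the maximizing radius. Support $\beta$ there, with width and distance from $r_+$ both at least $c\nu_k^{-3}$. The tail bound of Lemma \ref{blocks} gives $\|f\|_{C^{n_0}}\le C\nu_k^C$. By (\ref{lag}) and Lemma \ref{bounded}, $M/2\le C\eta^{-1}\nu_k^C$. This is (\ref{gbound}).

By (\ref{gbound}) and Lemmas \ref{blocks} and \ref{radial}, the sum $G$ in (\ref{rep}) converges uniformly on $[r_+,R]$. So do the sums for $G'$, $\Delta G''$ and their angular derivatives. Summing (\ref{lag}) over $k$ shows that, in the regular frame, $\chi_\omega$ is a constant multiple of $\Delta^2e^{i\omega u-im\phi_-}G$ outside the horizon and is zero inside. At fixed $v$, $|e^{i\omega u}|$ vanishes like a positive power of $\Delta$, and each $r$-derivative costs one power of $\Delta$. Thus $\chi_\omega$ is $C^2$ across the horizon. The smearing can therefore be removed, and (\ref{pair}) gives (\ref{rep}).
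\end{proof}

\section{Implementation}

\subsection{Waveform Algorithm}

Let $T\ge2$ and $0<\eps\le1/2$. Define
\[
p=\log(T/\eps),\qquad L=p^\sigma,\qquad T_*=T+L^2,\qquad \eta=p/T_* .
\]
The remaining parameters involve large constants $C_0,\dots,C_5$, chosen in that order:
\[
P=C_0T_*,\quad\Omega=C_1L,\quad N=C_2L,\quad N_1=C_3L,\quad t_*=C_4T_*,\quad\delta t=1/(C_5L).
\]
The frequencies are $\omega_j=2\pi j/P+i\eta$ with $|\operatorname{Re}\omega_j|\le\Omega$. They satisfy $\eta(1+|\omega_j|)\le C_1+2$, as Section 3 requires.

Let $q_n(r)$ be the Chebyshev polynomials of $[r_+,R]$. Let $w_*(t)$ be a fixed Gevrey step, translated so that it falls from $1$ to $0$ on $[t_*,t_*+1]$. All indices $n,\ell,\ell'$ below are at most $N_1$, and $\alpha=0,1,2$.

\begin{enumerate}
\item[0.] {\bf Table.} For each $\omega_j$, compute the coefficient $G_{n\ell'\ell}(\omega_j)$ of $q_n$ in $\langle Y_{\ell'},G_0(r)Y_\ell\rangle$. This step does not involve the worldline.
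\item[1.] {\bf Source.} At the Boyer--Lindquist times $t\in\delta t\,\mathbb Z$ along the worldline, evaluate
\[
\mathcal I_{\alpha n\ell}(t)=w\,w_*\,\frac{d\tau}{dt}\,e^{-im\phi_-}\mathcal S_\alpha(q_nY_\ell).
\]
\item[2.] {\bf Transform.} By nonuniform FFTs, form $M_{\alpha n\ell}(\omega_j)=\delta t\sum_t\mathcal I_{\alpha n\ell}(t)\,e^{i\omega_ju(t)}$ for all $j$.
\item[3.] {\bf Contraction.} Form $\tilde Z(\omega_j)=\sum\omega_j^\alpha\,G_{n\ell'\ell}(\omega_j)\,M_{\alpha n\ell}(\omega_j)\,Y_{\ell'}$.
\item[4.] {\bf Synthesis.} Return $\tilde\Phi(u)=P^{-1}\sum_je^{-i\omega_ju}\tilde Z(\omega_j)$, sampled on a uniform grid by FFTs.
\end{enumerate}

We count each arithmetic operation, elementary function or worldline sample as one operation. We call an error {\it negligible} if it can be made smaller than any prescribed power of $\eps/T$ by adjusting constants.

\subsection{Construction of the Table}

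\begin{lemma}\label{table}
For each $\omega_j$ the table can be computed with negligible error in $L^{O(1)}$ operations.
\end{lemma}
\begin{proof}
Let $n$ be a working number of binary digits. Each stage below costs a polynomial in $n$ and $L$.

{\it The projector.} The eigenvectors of $A$ with eigenvalues below $3N^2$ have exponentially small tails, by the argument of Lemma \ref{blocks}. So the eigenvalues of a finite truncation of $A$ locate the gap at $x_0$.

Write $\Pi_0$ as the integral of the resolvent of $\Lambda$ around a rectangle of perimeter $O(N^2)$. The rectangle can be chosen so that the resolvent is bounded within unit distance of it. Gauss quadrature on unit panels then converges geometrically.

At each node, the rows $\ell>CN$ of $\lambda-\Lambda$ are diagonally dominant. They are eliminated by a geometrically convergent Neumann series with banded terms. What remains is a finite Schur complement, whose inverse is a corner of the resolvent and is therefore bounded. This gives $\Pi_0$ and $\Lambda\Pi_0$ to $n$ digits, as matrices of size $O(N+n)$. In the next two stages $\Lambda$ stands for this finite matrix $\Lambda\Pi_0$, whose norm is $O(N^2)$.

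{\it The horizon solution.} By the proof of Lemma \ref{radial}(b), the power series of $F_0$ converges geometrically on a fixed disc about $r_+$. Continue it along $[r_+,R]$ by $O(N^2)$ Taylor steps of length $cN^{-2}$. By Gronwall's inequality, errors grow by at most $e^{CN^2}$.

{\it The outgoing solution.} Put $U_0=r^3X$. For $|r|\ge4$,
\[
X''+(2i\omega+\beta_1)X'+\beta_0X=0,\qquad|\beta_1|\le D/|r|,\quad\|\beta_0\|\le D/|r|^2,
\]
with $D=CN^2$ and $\beta_0,\beta_1$ holomorphic. The coefficients of the formal solution $\sum X_lr^{-l}$, $X_0=1$, obey
\[
2|\omega|\,\|X_l\|\le l\|X_{l-1}\|+2D\sum_{i\ge1}4^{i-1}\|X_{l-i}\| .
\]
Hence $\|X_l\|\le s_0^l$ for $l\le n$, where $s_0=C(n+D)/\min(1,|\omega|)$. Truncation at order $n$ leaves a residual $\mathcal R$ with $\|\mathcal R\|\le Cn(n+D)(s_0/|r|)^n|r|^{-2}$ for $|r|\ge s_1=4s_0$.

Work on the ray $r=is\bar\omega/|\omega|$, $s>0$, where $e^{2i\omega r}=e^{-2|\omega|s}$. The truncation error $e$ satisfies
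\[
e'(r)=\int_r^\infty e^{2i\omega(r'-r)}\big(\beta_1e'+\beta_0e+\mathcal R\big)dr',\qquad e(r)=-\int_r^\infty e'\,dr' .
\]
On $s\ge s_1$ use the norm $\max(\sup\|e\|,\ \sup s^2\|e'\|/s_1)$. These equations are then a contraction with constant at most $D/(|\omega|s_1)\le1/2$. So the error at $s_1$ is $4^{-n}$ times a polynomial in $n$, $D$ and $1/\eta$.

Integrate inward along the ray to $s=4$ by Taylor steps of length $c\min(s/D,1/|\omega|)$, and then along the circle $|r|=4$ to $r=4$. There are $O(D\log s_1+|\omega|s_1)$ steps. In the inward direction the term $2i\omega X'$ is damping, so $\|X\|+s\|X'\|$ grows by at most $s_1^{CD}$. Since $|\omega|\ge\eta$, we have $\log s_1=O(p+\log n)$. A value $n=L^{O(1)}$ therefore overcomes this growth.

{\it Assembly.} The solutions just constructed are holomorphic in the matrix $\Lambda\Pi_0$, and they are bounded by $\exp(L^{O(1)})$ on a unit neighbourhood of it. By Cauchy's estimate, $L^{O(1)}$ digits of that matrix suffice. Evaluate (\ref{wronsk}) at $r=4$ and invert $W_0\Pi_0+1-\Pi_0$. Its inverse is bounded by $C\eta^{-1}N^C$, by (\ref{gbound}) at $r=r_+$. Finally, interpolate $G_0$ at Chebyshev points, which converges geometrically by Lemma \ref{radial}(b).
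\end{proof}

\section{Performance Results}

\begin{theorem}
Fix $|a|<1$, $m$, $R$, $B$ and $\sigma>1$. Let $T\ge2$, $0<\eps\le1/2$ and $L=\log^\sigma(T/\eps)$. For every admissible source, the algorithm of Section 4 returns a waveform with
\[
\sup_{|u|\le T}\|\Phi(u)-\tilde\Phi(u)\|\le\eps .
\]
The table is the same for all admissible sources and costs $TL^{O(1)}$ operations. Each waveform then costs $O\big((T+L^2)L^4\big)$ operations. The whole computation has parallel depth $L^{O(1)}$.
\end{theorem}

In particular, for uniformly analytic worldlines, a suitable window and $T\ge L^2$, each waveform costs $O(T\log^{4+\delta}(T/\eps))$ operations for any fixed $\delta>0$.

\subsection{Accuracy}

For $|u|\le T$ we have $e^{\eta u}\le T/\eps$. The quantities $T_*$, $L$ and $1/\eta$ are also bounded by powers of $T/\eps$. By (\ref{gbound}) the same is true of the table entries, and by (\ref{srcbound}) it is true of the moments $M_{\alpha n\ell}$. So no step amplifies an error by more than a fixed power of $T/\eps$. It suffices to show that each of the following errors is negligible.

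\medskip\noindent{\it Frequency sampling.} By Lemma \ref{decay}, Poisson summation applies to $e^{-\eta u}\Phi(u)$:
\[
\frac1P\sum_{j\in\mathbb Z}e^{-i\omega_ju}Z(\omega_j)=\sum_{l\in\mathbb Z}e^{-\eta lP}\Phi(u+lP).
\]
For $|u|\le T$ the terms with $l<0$ vanish. Those with $l>0$ are negligible, because $\eta P=C_0p$ and $\Phi$ grows at most linearly.

\medskip\noindent{\it Frequency truncation.} By Lemma \ref{decay}, the terms with $|\operatorname{Re}\omega_j|>\Omega$ sum to a power of $T/\eps$ times $\exp(-cC_1^{1/\sigma}p)$. This is negligible.

\medskip\noindent{\it Truncation of the Green function.} We insert three bounds into (\ref{rep}), using (\ref{srcbound}) and Lemma \ref{radial}(a) for the derivatives.
\begin{itemize}
\item By (\ref{gbound}) and Lemma \ref{radial}(c), the blocks $k\ge1$ contribute at most $CT\eta^{-1}\sum_{k\ge1}\nu_k^Ce^{-c\nu_k}$.
\item By Lemma \ref{blocks}, the multipoles $\ell>N_1$ or $\ell'>N_1$ of $G_0$ contribute at most $CT\eta^{-1}N_1^C\,2^{CN-N_1}$.
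\item By (\ref{gbound}) at $r_+$ and Lemma \ref{radial}(b), $\|G_0\|\le C\eta^{-1}e^{CN}$ inside $\mathcal E$. Its $n$th Chebyshev coefficient is thus at most $C\eta^{-1}e^{CN-cn}$. The terms $n>N_1$ contribute at most $CT\eta^{-1}N_1^Ce^{CN-cN_1}$.
\end{itemize}
Since $L\ge p$, all three are negligible when $C_2$, and then $C_3$, are large.

\medskip\noindent{\it The cutoff $w_*$.} On the worldline $v\le BT$, so $r_*\le BT-t$. For $t\ge t_*$ this gives $r-r_+\le Ce^{-c(t_*-BT)}$. By condition (i), the proper time remaining outside the horizon is at most $B$ times as large. The integrand with respect to $\tau$ is bounded by a power of $T/\eps$, so the discarded part is negligible.

\medskip\noindent{\it Time sampling.} This estimate must be uniform as the particle approaches the horizon. Put
\[
\mathcal D=\Delta\,\frac{dt}{d\tau}=\Delta\dot v-(r^2+a^2)\dot r,\qquad y=\sqrt{\frac{r-r_+}{R-r_+}} .
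\]
The function $\mathcal D$ is Gevrey in $\tau$. It satisfies $\mathcal D\ge c$ throughout the exterior: near the horizon by (i), and elsewhere because $dt/d\tau\ge1$. Now
\[
\frac{d\tau}{dt}=\frac\Delta{\mathcal D},\quad
\frac{du}{dt}=1-\frac{(r^2+a^2)\dot r}{\mathcal D},\quad
\frac{d(\phi_--\phi_+)}{dt}=-\frac{2a\dot r}{\mathcal D},\quad
\frac{dy}{dt}=\frac{(r-r_-)\dot r}{2\mathcal D}\,y .
\]
Gevrey bounds are preserved by composition and by solving ordinary differential equations [20]. So $u$, $y$, the angular position and the components $V_\nn,V_{\mb}$ have uniformly Gevrey $t$-derivatives. Collect these quantities in a vector $x(t)$.

The integrand $\mathcal I_{\alpha n\ell}\,e^{i\omega_ju}$ is the Gevrey function $w\,w_*\,d\tau/dt$ times a holomorphic function of $x$. A complex displacement of $x$ of size $\rho\le c$ leaves the latter bounded by $CL^Ce^{CL\rho}$, for three reasons:
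\begin{itemize}
\item $|\omega_j|\le CL$, and $u\ge-C$ on the worldline.
\item The harmonics are trigonometric polynomials of degree $O(L)$ on the rotation group.
\item $q_n,q_n',q_n''$ are polynomials in $y$ of degree $O(L)$, bounded by $CL^4$ on $[-1,1]$. Since $0\le y\le1-c$, Bernstein's growth bound at interior points applies.
\end{itemize}

To estimate the $k$th derivative at a given $t$, replace the Gevrey factor and $x$ by their Taylor polynomials of degree $k$. This does not change that derivative. Take
\[
\rho=\frac{ck}{L+k^\sigma}\le ck^{1-\sigma}.
\]
On the complex disc of radius $\rho$, the first polynomial is bounded and the second moves by $O(\rho)$. Cauchy's estimate therefore bounds the $k$th derivative by
\[
CL^Ck!\,\rho^{-k}e^{CL\rho}\le CL^C\big(C(L+k^\sigma)\big)^k .
\]
The integrand is smooth and supported on an interval of length $O(T_*)$. By Poisson summation, the trapezoidal error is at most
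\[
CT_*L^C\big(C\,\delta t\,(L+k^\sigma)\big)^k .
\]
Choose $k$ to be a large multiple of $p$, so that $k^\sigma=O(L)$. Then choose $C_5$ so that the bracket is below $1/2$. The error is negligible.

\medskip\noindent{\it The table and the transforms.} The table error is negligible by Lemma \ref{table}. A nonuniform FFT with $n$ points and $n$ frequencies attains error $\delta$, relative to the sum of the absolute values of its inputs, in $O(n\log n+n\log(1/\delta))$ operations [12]. We absorb $e^{-\eta u(t)}$ into the inputs and take $\delta$ to be a power of $\eps/T$. This completes the proof of the error bound.

\subsection{Operation Count}

There are $O(T_*L)$ frequencies, $O(T_*L)$ time samples and $O(L^2)$ triples $(\alpha,n,\ell)$. By Lemma \ref{table}, Step 0 costs $TL^{O(1)}$.

In Step 1 the coefficients of (\ref{src}) are evaluated once per sample. The $q_n$, the $Y_\ell$ and their derivatives follow from three-term recurrences and ladder relations. Each $\mathcal I_{\alpha n\ell}$ then takes $O(1)$ operations, for a total of $O(T_*L^3)$.

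Step 2 costs $O(T_*L^3p)$, Step 3 costs $O(T_*L^4)$, and Step 4 costs $O(T_*L^2p)$. Since $p\le L$, the total is $O(T_*L^4)$.

Steps 0 and 3 are independent across frequencies, and Step 1 is independent across samples. The rest consists of sorting, sums and FFTs, all of polylogarithmic depth. This proves the theorem. \qed

\subsection{Relative Performance}

The table below compares methods for one azimuthal mode of a non-periodic Kerr worldline. The first three rows are nominal counts. They grant a grid code its full design order, with no growth of error in time.

\begin{center}
\begin{tabular}{lll}
\hline
Method & Operations & Sequential depth\\
\hline
Second-order grid in $(t,r,\theta)$ [1, 2] & at least $T\eps^{-3/2}$ & at least $T\eps^{-1/2}$\\
Explicit grid scheme of order $q$ & at least $T\eps^{-3/q}$ & at least $T\eps^{-1/q}$\\
Direct quadrature at each frequency & at least $T^2$ & small\\
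This work (proved) & $T\,\mathrm{polylog}(T/\eps)$ & $\mathrm{polylog}(T/\eps)$\\
\hline
\end{tabular}
\end{center}

A hardware accelerator divides the time of a grid code by a constant. The gain in operation count obtained here is unbounded as $\eps\to0$, against every fixed order $q$. Direct frequency-domain quadrature needs of order $T$ frequencies, each with of order $T$ samples, and our gain over it is unbounded as $T\to\infty$. Merely writing the waveform at unit cadence takes $T$ operations, so no method can improve on the theorem by more than logarithmic factors.

The spectral solvers of [5] treat scalar fields in Kerr or gravitational fields in Schwarzschild, and they advance sequentially in time. The adiabatic models of [6] are very fast, but they rely on a separation of time scales that fails at the plunge. Yin and Lo [7] treat generic plunges and report about 30 seconds per $(\ell,m)$ mode. We know of no proved error and cost bound for that method, and we make no claim about relative running times.

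\section{Conclusions}

The problem accelerated in [1] can be solved with a guaranteed error in a number of operations that is optimal up to logarithms. The result covers every subextremal spin, eccentric and inclined motion, and the plunge with its ringdown. The source term, which dominated the original code, is reduced to formula (\ref{src}), evaluated at one point per time sample. All stages are data-parallel, which suits many-core hardware.

The result has limits. We have not implemented the algorithm, and we count operations without modelling rounding errors. The constants are not explicit. They depend on $m$, on the size and regularity of the orbit, and on the spin, and our proof is not uniform as $|a|\to1$. The table occupies $O(T_*L^4)$ numbers if it is stored in full. The worldline is an input, so the method computes neither the self-force nor the trajectory. Only an implementation can determine the duration and accuracy at which the method overtakes existing codes.

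\section{References}

\begin{itemize}
\item {\bf Papers and books:}

[1] G. Khanna, J. McKennon, An exploration of CUDA and CBEA for a gravitational wave source-modelling application, arXiv preprint, September 2009.

[2] J. McKennon, G. Forrester, G. Khanna, High accuracy gravitational waveforms from black hole binary inspirals using OpenCL, arXiv:1206.0270.

[3] A. Zengino\u{g}lu, G. Khanna, Null infinity waveforms from extreme-mass-ratio inspirals in Kerr spacetime, arXiv:1108.1816; E. Harms, S. Bernuzzi, A. Nagar, A. Zengino\u{g}lu, A new gravitational wave generation algorithm for particle perturbations of the Kerr spacetime, arXiv:1406.5983.

[4] P. Sundararajan, G. Khanna, S. Hughes, S. Drasco, Towards adiabatic waveforms for inspiral into Kerr black holes: II, {\it Phys. Rev. D 78}, 2008, 024022; Y. Ljungberg Rydin, M. Almquist, Approximating moving point sources in hyperbolic partial differential equations, arXiv:2201.08658.

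[5] M. Vishal, S. Field, K. Rink, S. Gottlieb, G. Khanna, Toward exponentially-convergent simulations of extreme-mass-ratio inspirals, arXiv:2307.01349; A. Vaswani, L. Barack, O. Long, R. Panosso Macedo, Time-domain framework for the Teukolsky equation with a particle source using comoving hyperboloidal coordinates, arXiv:2606.26339; Superconvergent discontinuous Galerkin solver for the $s=\pm2$ Bardeen--Press equation with eccentric point-particle sources, arXiv:2612.21898.

[6] S. Hopper, E. Forseth, T. Osburn, C. Evans, Fast spectral source integration in black hole perturbation calculations, arXiv:1506.04742; S. Hughes et al., {\it Phys. Rev. D 103}, 2021, 104014; M. Katz et al., {\it Phys. Rev. D 104}, 2021, 064047.

[7] Y. Yin, R. K. L. Lo, Waveform modeling of generic inspiral-transition-to-plunge into Kerr black holes, arXiv:2612.13827.

[8] J. Su, N. Khera, A. Chowdhuri, M. Casals, H. Yang, Gravitational waves from Green's function decomposition for a Kerr black hole, arXiv:2608.17943.

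[9] S. Teukolsky, Perturbations of a rotating black hole. I, {\it Astrophys. J. 185}, 1973, 635.

[10] M. Sasaki, H. Tagoshi, Analytic black hole perturbation approach to gravitational radiation, {\it Living Rev. Relativ. 6}, 2003, 6.

[11] H. Dubner, J. Abate, Numerical inversion of Laplace transforms by relating them to the finite Fourier cosine transform, {\it J. ACM 15}, 1968, 115.

[12] A. Dutt, V. Rokhlin, Fast Fourier transforms for nonequispaced data, {\it SIAM J. Sci. Comput. 14}, 1993, 1368.

[13] D. Ruiz-Antol\'in, A. Townsend, A nonuniform fast Fourier transform based on low rank approximation, {\it SIAM J. Sci. Comput. 40}, 2018, A529.

[14] S. Lau, Rapid evaluation of radiation boundary kernels for time-domain wave propagation on blackholes, arXiv:gr-qc/0401001; A. Benedict, S. Field, S. Lau, Fast evaluation of asymptotic waveforms from gravitational perturbations, arXiv:1210.1565.

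[15] Y. Shlapentokh-Rothman, R. Teixeira da Costa, Boundedness and decay for the Teukolsky equation on Kerr in the full subextremal range $|a|<M$: frequency space analysis, arXiv:2007.07211; physical space analysis, arXiv:2302.08916.

[16] S. Ma, L. Zhang, Sharp decay for Teukolsky equation in Kerr spacetimes, {\it Commun. Math. Phys. 401}, 2023, 333; see also P. Millet, arXiv:2302.06946.

[17] H.-J. Borchers, Field operators as $C^\infty$ functions in spacelike directions, {\it Nuovo Cimento 33}, 1964, 1600.

[18] L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

[19] F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic Press, 1974.

[20] H. Komatsu, Ultradifferentiability of solutions of ordinary differential equations, {\it Proc. Japan Acad. Ser. A 56}, 1980, 137.
\end{itemize}

\end{document}
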